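# NECESSARY AND SUFFICIENT CONDITIONS FOR TAIL EXPANSIONS OF INFINITE WEIGHTED CONVOLUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick expanded the tail of a weighted series of light subexponential random variables in the derivatives of the tails of its summands. We prove that, at any order, this expansion holds for the series if and only if it holds for the sums of two of its terms. For positive weights, only the two largest need to be tested. For light tails, convergence of the series is the only restriction on the weights, and no tail balance is needed. We deduce a single formula for all hazard rates of negative index, and a higher order form of Pitman's criterion. Subexponentiality and smoothness together do not suffice. For Weibull type tails, letting the order grow makes the remainder exponentially smaller, at a rate which we determine.

**Keywords:** asymptotic expansion, convolution, subexponential distributions, hazard rate, long memory linear process, optimal truncation.

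## 1. Introduction

A distribution function $F$ on the nonnegative half-line, with tail $\overline F=1-F$, is called subexponential when $\overline{F^{\star2}}\sim2\overline F$ at infinity. This test on two summands governs longer sums: it implies $\overline{F^{\star n}}\sim n\overline F$ for every $n$ (Chistyakov, 1964). We show that a test on two summands also governs tail expansions of every order, even for infinite weighted series.

Let $X_i$ be independent real random variables with distribution function $F$. Let $G$ be the distribution function of $\sum_ic_iX_i$ and $F_i$ that of $c_iX_i$. For subexponential $F$ in the Gumbel domain of attraction, Davis and Resnick (1988) found the first order behavior of $\overline G$, assuming that
$$\sum_i|c_i|^\delta<\infty\quad\text{for some }0<\delta<1.\tag{1.1}$$
The main result on higher orders is the following, quoted here for positive weights. In it, $h=F'/\overline F$ is the hazard rate, and the operators $\mathsf L$ are defined in section 2.2.

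**Theorem** (Barbe and McCormick, 2005, Theorem 2.3.1). *Let the weights be positive, have maximum $1$ and satisfy (1.1). Let $F$ vanish near $-\infty$ or be strongly tail balanced. If $h$ is smoothly varying of negative index and order $m$, and $th(t)/\log t\to\infty$, then*
$$\overline G=\sum_{i:c_i=1}\mathsf L_{G\natural F_i,m}\overline F+o(h^m\overline F).$$

The same paper gives two other formulas, for $th(t)=o(\log t)$ and for $th(t)\sim\lambda\log t$. All three exclude long memory linear processes, and hazard rates of index $0$, such as that of $\exp(-t/\log t)$.

Chen, Ng and Tang (2005) give other first order results under summability conditions, and Aurzada (2020) gives logarithmic estimates. For regularly varying tails, see Mikosch and Samorodnitsky (2000) at first order and Barbe and McCormick (2009) at higher orders. Compound sums are expanded by Barbe, McCormick and Zhang (2006) and by Albrecher, Hipp and Kortschak (2010). The idea of taking an expansion of $\overline{F^{\star2}}$ as the hypothesis appears in Lin (2012), for two-term expansions of compound sums; see Geng, Liu and Wang (2025) for its use with randomly weighted sums.

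Our main theorem gives a necessary and sufficient condition for the expansion, for each order and each sequence of weights. It removes (1.1), tail balance, regular variation of $h$, and the comparison of $th(t)$ with $\log t$. Section 2 states the results, section 3 gives examples and counterexamples, and section 4 contains the proofs.

## 2. Main results

We first describe the tails and the weights which we consider. Throughout, $m$ is a nonnegative integer.

### 2.1. Regular tails and light tails

For $m\ge1$, writing $\overline K^{(m)}$ presupposes that $\overline K^{(m-1)}$ is locally absolutely continuous on some half-line.

**Definition.** *A tail $\overline K$ is regular of order $m$ and exponent $p>0$ if $f=(-1)^m\overline K^{(m)}$ is ultimately positive, $f(t+x)\sim f(t)$ for every real $x$, and for some $C$ and $t_0$,*
$$f(\lambda t)\le C\lambda^{-m-p}f(t)\qquad(\lambda\ge1,\ t\ge t_0).\tag{2.1.1}$$

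By the uniform convergence theorem, $f(t+x)\sim f(t)$ locally uniformly in $x$; see Bingham, Goldie and Teugels (1989) for this and other standard facts on regular variation. Every rapidly varying subexponential tail is regular of order $0$ and exponent $2$. If $f$ is regularly varying of index $-\alpha-m$ with $\alpha>0$, any $p<\alpha$ will do.

Our main concern is the following subclass of the Gumbel domain of attraction.

**Definition.** *A tail $\overline K$ with hazard rate $h$ is light of order $m$ if $\overline K^{(m)}\sim(-h)^m\overline K$, and $h\sim1/a$ for some continuously differentiable $a$ with $a\to\infty$ and $a'\to0$.*

For such a tail, put $q=-\log\overline K+m\log a$. Then
$$f\sim e^{-q},\qquad q'\sim h,\qquad q'(t)\to0,\qquad tq'(t)\to\infty.\tag{2.1.2}$$
Hence a light tail is regular with every exponent.

The hazard rates of Barbe and McCormick (2005) are regularly varying, with $h(t)\to0$ and $th(t)\to\infty$. Taking $a\sim1/h$ with $ta'(t)/a(t)$ bounded shows that their tails are light of orders $0$ and $1$. Under their smooth variation hypothesis these tails are light of order $m$, by their Lemma 4.1.1.

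### 2.2. Laplace characters and standing conditions

Following Barbe and McCormick, if $K$ has moments $\mu_{K,k}$ for $k\le m$, we define its Laplace character by
$$\mathsf L_{K,m}\phi=\sum_{0\le k\le m}\frac{(-1)^k}{k!}\mu_{K,k}\,\phi^{(k)}.$$
The weights $c_1,c_2,\dots$ are nonzero and at least two in number. We put $Y_i=c_iX_i$, $S=\sum_iY_i$ and $S_i=S-Y_i$. The distribution function of $S_i$ is written $G\natural F_i$.

**Convention.** *The standing conditions are the following.*

*(a) The series $S$ converges almost surely, and $F$ and $G$ have $m$ moments.*

*(b) For some $p$ with $\sum_i|c_i|^p<\infty$, each $\overline F_i$ either vanishes ultimately or is regular of order $m$ and exponent $p$, and not all of them vanish ultimately.*

Condition (a) is needed to write the expansion. It forces $\sum c_i^2<\infty$, by symmetrization and the three series theorem. So for light tails we may take $p=2$, and (b) puts no restriction on the weights. Condition (b) does not compare the two tails of $F$, and says nothing about the lower one if the weights are positive.

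Among the indices of positive weights, choose one with $|c_i|$ largest and call it a *leader*. Among the remaining ones, choose one with $|c_i|$ largest and call it a *runner-up*. Do the same for the negative weights, as far as such indices exist. The chosen indices, at most four, are called *principal*. We set
$$f_i=(-1)^m\overline F_i^{(m)},\qquad \rho=\sum_{\ell\text{ leader}}f_\ell .$$
For positive weights with maximum $1$ and a light tail, $\rho\sim h^m\overline F$.

### 2.3. Asymptotic expansions

We compare the expansion of the series,
$$\overline G=\sum_i\mathsf L_{G\natural F_i,m}\overline F_i+o(\rho),\tag{2.3.1}$$
with that of a sum of two of its terms,
$$\overline{F_i\star F_j}=\mathsf L_{F_j,m}\overline F_i+\mathsf L_{F_i,m}\overline F_j+o(\rho).\tag{2.3.2}$$

**Theorem 2.3.1.** *Under the standing conditions, the following are equivalent:*

*(i) (2.3.1) holds;*

*(ii) (2.3.2) holds for all distinct $i$ and $j$;*

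*(iii) (2.3.2) holds for all distinct principal $i$ and $j$.*

For positive weights, (iii) involves a single pair. This gives a form of Chistyakov's theorem at every order.

**Corollary 2.3.2.** *If $\overline{F^{\star2}}=2\mathsf L_{F,m}\overline F+o(\overline F^{(m)})$, then (2.3.1) holds for all positive weights for which the standing conditions hold.*

Already for $m=0$, this extends the Davis–Resnick estimate to every rapidly varying subexponential $F$ and every convergent series with positive weights.

For the usual distributions the two-term test is always passed.

**Theorem 2.3.3.** *Under the standing conditions, (2.3.1) holds in each of the following cases:*

*(i) every $\overline F_i$ which does not vanish ultimately is light of order $m$, with a regularly varying hazard rate of negative index;*

*(ii) $\rho(t/2)=O(\rho(t))$.*

Case (i) contains the three theorems of Barbe and McCormick (2005). For instance, take positive weights with maximum $1$. If $c_i<1$, then $\log(\overline F_i/\overline F)$ is of exact order $-th(t)$, whereas $\log h$ is of exact order $-\log t$. When $th(t)\gg\log t$ or $th(t)\sim\lambda\log t$, deleting the terms of (2.3.1) which are $o(\rho)$ gives their Theorems 2.3.1 and 2.3.3. When $th(t)=o(\log t)$, we have $h\overline F=o(\overline F_i)$ for every $i$, and the case $m=1$ gives their Theorem 2.3.2 without its hypothesis (ii).

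Case (ii) covers regularly varying tails. When their index is less than $-2$, it again applies to every convergent series. For heavier tails the summability in (b) is a real restriction, and we do not claim that it is necessary.

Closer to the exponential distribution the test can fail. The next result says when.

**Theorem 2.3.4.** *Assume (a), let $1=c_1\ge c_2\ge\dots>0$, and let $\overline F$ be light of order $m$.*

*(i) Expansion (2.3.1) holds if and only if*
$$P\{Y_1+Y_2>t,\ Y_1\wedge Y_2>1/h(t)\}=o\bigl(h^m\overline F(t)\bigr).$$

*Suppose moreover that $h$ is ultimately nonincreasing.*

*(ii) If $c_2<1$, then (2.3.1) holds, whether or not $F$ is subexponential.*

*(iii) If $c_2=1$, then (2.3.1) holds if and only if*
$$I(t):=\int_{1/h(t)}^te^{yh(t)}\,dF(y)=o\bigl(h(t)^m\bigr).\tag{2.3.3}$$

For $m=0$, condition (2.3.3) is a form of Pitman's (1980) criterion for subexponentiality. Example 2 shows that it becomes strictly stronger each time $m$ increases.

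For Weibull type tails, no expansion of fixed order detects the smaller weights. They appear if the order grows with $t$. Bassanoni and Hamdi (2026) use such a truncation numerically for densities of finite sums. Our last result gives the exact rate of the error for the tail of a series.

**Theorem 2.3.5.** *Let $F$ vanish near $-\infty$. Let $\overline F$ be completely monotone on a half-line, with $-\log\overline F(t)\sim t^\alpha$ and $0<\alpha<1$. Let $1=c_1\ge c_2\ge\dots>0$, and assume that $S$ converges. Put*
$$\kappa=\bigl(1+c_2^{-\alpha/(1-\alpha)}\bigr)^{1-\alpha},\qquad x=\bigl(1+c_2^{\alpha/(1-\alpha)}\bigr)^{-1}.$$
*For $\lambda_1,\lambda_2>0$, let $m_1=\lfloor\lambda_1t^\alpha\rfloor$ and $m_i=\lfloor\lambda_2t^\alpha\rfloor$ for $i\ge2$. Then*
$$\limsup_{t\to\infty}\,t^{-\alpha}\log\Bigl|\overline G(t)-\sum_i\mathsf L_{G\natural F_i,m_i}\overline F_i(t)\Bigr|\ge-\kappa,$$
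*with equality when $\lambda_1=\alpha\kappa x$ and $\lambda_2=\alpha\kappa(1-x)$.*

The remainder thus drops from $o(h^m\overline F)$ to at most $\overline F^{\,\kappa+o(1)}$. This is exponentially smaller than $\overline F_i$ whenever $c_i^{-\alpha}<\kappa$, which is always the case for $i=2$.

## 3. Examples

*Example 1.* A fractionally integrated noise of parameter $0<d<1/2$ has weights $c_i=\Gamma(i-1+d)/(\Gamma(d)\Gamma(i))$, $i\ge1$. These are square summable but not summable. Let the innovations be centered Weibull variables of shape $\alpha<1$ and variance $\sigma^2$. Theorem 2.3.3 with $m=2$ gives
$$\overline G=\overline F+\frac{\sigma^2}2\Bigl(\frac{\Gamma(1-2d)}{\Gamma(1-d)^2}-1\Bigr)\overline F''+o(h^2\overline F).$$
For $\alpha=1/2$, Theorem 2.3.5 applies with $\kappa=\sqrt{1+1/d}$, and detects every weight larger than $d/(1+d)$.

*Example 2.* For each $m$ we construct a tail, light of every order and with nonincreasing slowly varying hazard rate, for which (2.3.3) holds at order $m$ and fails at order $m+1$. The distribution is then subexponential, yet $\overline{F^{\star2}}$ does not have the expansion of order $m+1$.

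Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Given $t_1<t_2<\cdots$, put
$$h(t)=1-\sum_{n\ge1}\frac{\chi(t/t_n)}{n(n+1)},\qquad Q(t)=\log t_1+\int_0^th(u)\,du .$$
Let $F$ be the distribution on $[0,\infty)$ with tail $e^{-Q}$. The function $D(t)=Q(t)-th(t)$ is nondecreasing. On $[2t_{n-1},t_n]$, where $t_0=0$, we have $h=1/n$, and $D$ equals a constant $D_n$. For $n\ge2$ this constant depends only on $t_1,\dots,t_{n-1}$, and we define $t_n=n^{-m}e^{D_n}$ recursively.

Since $D_{n+1}-D_n\ge t_n/(n(n+1))$, choosing $t_1$ large gives by induction $t_{n+1}\ge16t_n$ and $t_n\ge(n+1)^2(n+2)^2$. Moreover $th(t)\to\infty$ and $t^kh^{(k)}(t)=o(h(t))$ for $k\ge1$. So $h$ is slowly varying and $\overline F$ is light of every order.

Let $t_n\le t\le t_{n+1}$ with $n$ large, so that $1/h(t)\ge n>t_1$. Then $I(t)$ is the integral over $[1/h(t),t]$ of the nonincreasing function
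$$y\mapsto h(y)\exp\bigl(-D(y)-y(h(y)-h(t))\bigr).$$
If $t_{k-1}<y\le t_k$ with $2\le k<n$, then $h(y)-h(t)\ge1/(k(k+1))\ge y^{-1/2}$. Hence the integrand is at most $e^{-\sqrt y}$ up to $t_{n-1}$, and by monotonicity at most $e^{-\sqrt{y/2}}$ up to $2t_{n-1}$. This range contributes $o(n^{-m-1})$. The remaining range contributes at most
$$2t_ne^{-D_n}/n+t_{n+1}e^{-D_{n+1}}/(n+1)\le3n^{-m-1}.$$
Thus $I=O(h^{m+1})$. On the other hand, $I(t_n)\ge(t_n-2t_{n-1})e^{-D_n}/n\ge\frac78h(t_n)^{m+1}$.

*Example 3.* Condition (2.1.1) cannot be dropped from Theorem 2.3.1, even for $m=0$. Let $T_n=2^{4^n}$, and let $X_i$ be uniform on $[T_n,T_n+n]$ with probability $2^{-n}$, $n\ge1$. Then $F$ is long-tailed and dominatedly varying, so (2.3.2) holds with $m=0$ for all positive weights.

Take the weight $T_n^{-1/2}$ with multiplicity $\lfloor(3/2)^n\rfloor$, $n\ge1$. By the Borel–Cantelli lemma, for all large $n$ the $X_i$ of the $n$-th group are less than $T_n$, hence at most $2T_n^{1/4}$. So $S$ converges. At $t_n=T_n^{1/2}+1$,
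$$\sum_i\overline F_i(t_n)\le\sum_k(3/2)^k2^{1-\max(k,n)}=O\bigl((3/4)^n\bigr).$$
Since $Y_1\ge4$, we have $S>t_n$ if some $Y_i$ exceeds $t_n$, and also if some $Y_i$ of the $n$-th group lies in $[t_n-1,t_n]$. Therefore
$$\overline G(t_n)\ge1-\exp\Bigl(-\sum_i\overline F_i(t_n)-\lfloor(3/2)^n\rfloor2^{-n}\Bigr),$$
and $\overline G$ is not even equivalent to $\sum_i\overline F_i$.

## 4. Proofs

We condition on all the summands except the largest, as in the estimator of Asmussen and Kroese (2006). Taylor's formula then reduces the error in (2.3.1) to a nonnegative quantity, and this positivity gives the necessity of the test. For sufficiency we separate small and large summands, as Embrechts, Goldie and Veraverbeke (1979) do for jumps. The large ones are absorbed by variants of the $\mathsf T$ operators of Barbe and McCormick (2005).

Until section 4.4 the standing conditions are in force. Unless an index has been fixed, the constants $C$ do not depend on it. They never depend on $t$ or on the cutoff $A$ used below.

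Put $w_i=|c_i|^p$. Fix $b\ge1$ so large that, on $[b,\infty)$, each $\overline F_i$ either vanishes or has $f_i$ positive and satisfying (2.1.1) with a common constant. For $k<m$ and $t\ge b$,
$$0\le(-1)^k\overline F_i^{(k)}(t)=\int_t^\infty\frac{(s-t)^{m-k-1}}{(m-k-1)!}f_i(s)\,ds\le Ct^{m-k}f_i(t).\tag{4.1}$$
Indeed, for $k=0$ the two sides of the equality differ by a polynomial which tends to $0$. If $\lambda=c_i/c_j\ge1$, then $f_j(t)=\lambda^mf_i(\lambda t)$, and so
$$f_j\le C(w_j/w_i)f_i,\qquad\overline F_j\le C(w_j/w_i)\overline F_i\qquad\text{on }[b,\infty).\tag{4.2}$$

Let $\pi(i)=i$ if $i$ is principal. Otherwise let $\pi(i)$ be the runner-up whose weight has the sign of $c_i$. For principal $i$ put $g_i(t)=\sup_{s\ge t\vee b}f_i(s)$, so that $f_i\le g_i\le Cf_i$ on $[b,\infty)$. For the other indices put $g_i=Cw_ig_{\pi(i)}$, with $C$ so large that $f_i\le g_i$ on $[b,\infty)$. Let $g$ be the sum of the $g_\ell$ over the leaders. These functions are bounded and nonincreasing on the real line, and $g\asymp\rho$. Since $f_i(t+1)\sim f_i(t)$ for the nonvanishing principal tails,
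$$g_i\le Cw_ig,\qquad g_i(t-u)\le Ce^{u/2}g_i(t)\quad(t\in\mathbb R,\ u\ge0).\tag{4.3}$$

Let $\Theta$ take values in $[0,1]$, with $P\{\Theta>v\}=(1-v)^m$ for $0\le v<1$. Thus $\Theta=1$ if $m=0$. Define
$$R\phi(t,y)=\frac{y^m}{m!}E\phi(t-\Theta y),\qquad\Pi_i(t,y)=\sum_{k<m}\frac{(-y)^k}{k!}\overline F_i^{(k)}(t).$$
Taylor's formula reads
$$\overline F_i(t-y)=\Pi_i(t,y)+Rf_i(t,y)\qquad(t\ge b,\ t-y\ge b).\tag{4.4}$$
For $y\ge0$, both terms are nonnegative and nondecreasing in $y$. By (4.1),
$$|\Pi_i(t,y)|\le C(t\vee|y|)^mf_i(t).\tag{4.5}$$

A family of functions $u_A$ is called *negligible* if $\lim_{A\to\infty}\limsup_{t\to\infty}|u_A(t)|/\rho(t)=0$. By Fatou's lemma, a countable sum of negligible families is negligible if they are bounded by summable multiples of $\rho$.

### 4.1. Some lemmas

Define
$$N_i=b\vee\sup_{j\ne i}Y_j,\qquad Z_i=S_i\wedge(t-N_i),\qquad W_i=|S_i|+N_i .$$
For $t\ge0$ we have $|Z_i|\le W_i$, and $Z_i=S_i$ when $W_i\le t$. By (4.2), $\sum_jE[Y_j^m;Y_j>b]$ is finite. Hence $EW_i^m$ is bounded in $i$, and
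$$\eta(A):=\sum_iw_iE[W_i^m;W_i>A]\to0\qquad(A\to\infty).$$
Put $\varepsilon(t)=P\{S>t,\ Y_i\le N_i\text{ for all }i\}$ and
$$\Gamma_A(t)=\varepsilon(t)+\sum_iE[Rf_i(t,Z_i);\,Z_i>0,\ W_i>A].$$
All the terms of $\Gamma_A$ are nonnegative.

**Lemma 4.1.1.** *Expansion (2.3.1) holds if and only if $\Gamma_A$ is negligible.*

**Proof.** The events $\{S>t,\,Y_i>N_i\}=\{Y_i>t-Z_i\}$ are disjoint, and $Z_i$ is independent of $Y_i$. Thus
$$\overline G(t)=\varepsilon(t)+\sum_iE\overline F_i(t-Z_i).$$
Also, $\mathsf L_{G\natural F_i,m}\overline F_i(t)=E\Pi_i(t,S_i)+f_i(t)ES_i^m/m!$. By (4.4), for $t\ge A+b$ the difference $\overline G-\sum_i\mathsf L_{G\natural F_i,m}\overline F_i-\Gamma_A$ is the sum over $i$ of
$$\begin{aligned}
&E[\Pi_i(t,Z_i)-\Pi_i(t,S_i);\,W_i>t]\\
&+E[Rf_i(t,Z_i);\,Z_i\le0,\,W_i>A]-f_i(t)E[S_i^m/m!;\,W_i>A]\\
&+E[Rf_i(t,S_i)-f_i(t)S_i^m/m!;\,W_i\le A].
\end{aligned}$$
By (4.5) and (4.3), the first line contributes at most $C\eta(t)\rho(t)$ in absolute value. The second contributes at most $C\eta(A)\rho(t)$. The third line is bounded by $A^m\sup_{|x|\le A}|f_i(t+x)-f_i(t)|$. This is $o(\rho)$ for each $i$ and at most $CA^me^{A/2}w_i\rho$, so its sum over $i$ is $o(\rho)$. The difference is therefore negligible. ∎

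We now specialize to two summands. For distinct $i$ and $j$, write $Z'=Y_j\wedge(t-Y_j)$ and
$$\Gamma^{ij}_A(t)=E[Rf_i(t,Z');\,A<Y_j<t].$$

**Lemma 4.1.2.** *Fix $i\ne j$. Relation (2.3.2) holds if and only if $\Gamma_A^{ij}$ and $\Gamma_A^{ji}$ are negligible. In that case $E[Rf_i(t,Y_j\wedge\frac{2t}3);\,Y_j>A]$ is negligible too.*

**Proof.** Let $V(t)=P\{Y_i+Y_j>t,\ Y_i\wedge Y_j>t/3\}$. Ultimately $P\{Y_i\ge x\}\le C\overline F_i(x)$. So the part of $V$ where $Y_i\ge Y_j$ is at most $CE[\overline F_i(t-Z');Y_j>t/3]$. When $Y_j>t/3$, relations (4.1), (4.4) and (4.5) give
$$\overline F_i(t-Z')\le CY_j^mf_i(t)+Rf_i(t,Z')\,\mathbf 1\{Y_j<t\}.$$
By symmetry, $V\le C(\Gamma_A^{ij}+\Gamma_A^{ji})+o(\rho)$ for each $A$.

The proof of Lemma 4.1.1 applies to $Y_i+Y_j$ with the same $\rho$. For $A\ge b$ and $t>2b$, the corresponding $\Gamma_{2A}$ is $\Gamma_A^{ij}+\Gamma_A^{ji}+P\{Y_i=Y_j>t/2\}$. The last term is at most $V$, and the first assertion follows.

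For the second assertion, split the expectation at $Y_j=t/2$. By (4.4), it is at most $\Gamma_A^{ij}+V$. ∎

The next lemma controls the small summands, using only the convergence of the series.

**Lemma 4.1.3.** *For every finite set of indices $H$,*
$$E\Bigl[\exp\Bigl(\sum_{l\notin H}Y_l\Bigr);\ Y_l\le b\text{ for all }l\notin H\Bigr]\le Ce^{b|H|}.$$

**Proof.** Let $\tilde Y_l=Y_l\mathbf 1\{|Y_l|\le b\}$. Then
$$E[e^{Y_l};Y_l\le b]\le Ee^{\tilde Y_l}\le\exp(E\tilde Y_l+C\operatorname{Var}\tilde Y_l).$$
By the three series theorem, $\sum E\tilde Y_l$ and $\sum\operatorname{Var}\tilde Y_l$ converge. Deleting the indices in $H$ changes the first sum by at most $b|H|$. Independence and Fatou's lemma give the result. ∎

The following inequality will let us remove the large summands one at a time, in any order.

**Lemma 4.1.4.** *Let $0<N<t$ and $0\le\theta\le1$. For $1\le l\le n$, let $0<y_l\le2N$ and $\theta\le\theta_l\le1$. Define*
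$$s_0=t,\qquad s_l=s_{l-1}-\theta_l\bigl(y_l\wedge\tfrac23s_{l-1}\bigr).$$
*Then $s_l\ge3^{-l}t$, and $s_n\le t-\theta z$, where $z=(y_1+\dots+y_n)\wedge(t-N)$.*

**Proof.** Clearly $s_{l-1}/3\le s_l\le s_{l-1}$. If $y_l\le\frac23s_{l-1}$ for every $l$, then $s_n\le t-\theta\sum y_l$. Otherwise $s_{l-1}/3<y_l/2\le N$ for some $l$, and
$$s_n\le s_l\le(1-\theta)s_{l-1}+\theta s_{l-1}/3\le t-\theta(t-N).\qquad∎$$

For a finite measure $\nu$ on $(b,\infty)$ and $t\ge0$, define the positive operators
$$\mathsf T_\nu\phi(t)=\int\phi\bigl(t-(y\wedge\tfrac{2t}3)\bigr)\,d\nu(y),\qquad
\mathsf R_{\nu,A}\phi(t)=\int_{(A,\infty)}R\phi\bigl(t,y\wedge\tfrac{2t}3\bigr)\,d\nu(y).$$
Let $\nu_j$ be the law of $Y_j$ restricted to $(b,\infty)$.

**Lemma 4.1.5.** *Assume (iii) of Theorem 2.3.1. Let $(\phi,\nu,w)$ be either*

*(a) $(g,\nu_j,w_j)$, where $j$ is not a leader; or*

*(b) $(g_i,\nu,w_i)$, where $\nu$ is the convolution of the $\nu_\ell$ over a nonempty set of leaders which does not contain $i$.*

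*Then $\mathsf T_\nu\phi+\mathsf R_{\nu,b}\phi\le Cwg$ on $[0,\infty)$, and $\mathsf R_{\nu,A}\phi$ is negligible.*

**Proof.** First take $\phi=g_i$ and $\nu=\nu_j$, with $i$ and $j$ distinct and principal. Lemma 4.1.2 shows that $\mathsf R_{\nu,A}\phi$ is negligible, hence $O(g)$ for some $A$. By (4.3), the range $b<y\le A$ also contributes $O(g)$. As $g$ is bounded below on bounded intervals, $\mathsf R_{\nu,b}\phi\le Cg$ on $[0,\infty)$.

For $y\ge1$ we have $P\{\Theta>1-1/y\}=y^{-m}$. So by (4.3),
$$m!\,R\phi(t,y)\ge\phi(t-y+1)\ge\phi(t-y)/C.$$
Hence $\mathsf T_\nu\phi(t)\le Cg(t)$ for $t\ge3/2$. For smaller $t$ this bound is trivial.

The general case follows by comparison. The integrands are nonnegative and nondecreasing in $y$, so an inequality between tails of measures on $[b,\infty)$ carries over to the integrals for $A\ge b$.

In case (a), $\overline F_j\le Cw_j\overline F_{\pi(j)}$, and $\pi(j)$ is not a leader.

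In case (b), $g_i\le Cw_ig_{\pi(i)}$, and $\pi(i)$ is outside the given set of leaders. This suffices if the set has one element. If it has two, $\ell$ and $\ell'$, we also use that the tail of $\nu$ is at most
$$\overline{F_\ell\star F_{\ell'}}\le C(\overline F_\ell+\overline F_{\ell'}).$$
This follows from (2.3.2), since for $k\le m$ formula (4.4) with $y=1$ gives $|\overline F_\ell^{(k)}(t)|\le C\overline F_\ell(t-1)\le C\overline F_\ell(t)$ ultimately. ∎

### 4.2. Proof of Theorem 2.3.1 and Corollary 2.3.2

It is clear that (ii) implies (iii).

*(i) implies (ii).* Fix $i\ne j$. Choose $B\ge b$ so that the event
$$\Omega=\Bigl\{|S-Y_i-Y_j|\le B,\ \sup_{l\ne i,j}Y_l\le B\Bigr\}$$
has probability at least $1/2$. This event is independent of $Y_j$. Let $A\ge B$ and $y=Y_j\wedge(t+B-Y_j)$. On $\Omega\cap\{Y_j>A\}$ we have $N_i=Y_j$, $W_i>A$ and $Z_i\ge y-B$.

If $y>2B$, then $y\le2(y-B)$ and $t+B-\Theta y\ge t-\Theta(y-B)$. So (2.1.1) gives
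$$Rf_i(t+B,y)\le CRf_i(t,y-B)\le CRf_i(t,Z_i).$$
If $0<y\le2B$, then $Rf_i(t+B,y)\le C\rho(t)$. Taking expectations,
$$\tfrac12\Gamma^{ij}_A(t+B)\le C\Gamma_A(t)+C\rho(t)P\{Y_j>A\}.$$
Since $\rho(t+B)\sim\rho(t)$, Lemmas 4.1.1 and 4.1.2 give (2.3.2).

*(iii) implies (i).* Consider an index $i$ and a finite set $J$ of $k$ other indices. Put
$$U=\sum_{l\notin J\cup\{i\}}Y_l,\qquad\Omega'=\{Y_l\le b\text{ for all }l\notin J\cup\{i\}\},$$
$$\Gamma_A^{i,J}(t)=E\bigl[Rg_i(t,Z_i);\ Z_i>0,\ W_i>A,\ \Omega',\ Y_j>b\text{ for all }j\in J\bigr].$$
We claim that each $\Gamma_A^{i,J}$ is negligible, and that
$$\Gamma_A^{i,J}\le C^{k+1}w_i\Bigl(\prod_{j\in J}w_j\Bigr)g.\tag{4.2.1}$$

If $k=0$, then $0<Z_i\le U$ and $W_i=|U|+b$ on the event considered. By (4.3), $Rg_i(t,Z_i)\le Ce^Ug_i(t)$. The claim follows from Lemma 4.1.3.

Let $k\ge1$. Split $J$ into $n$ blocks. Each index which is not a leader forms a block, and the leaders in $J$, if any, together form the last block. Let $y_l$ be the sum of the $Y_j$ over block $l$, and $\sigma_l$ the convolution of the corresponding $\nu_j$.

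On the event considered, $1\le N_i=\max_{j\in J}Y_j<t$ and $y_l\le2N_i$. Let $r$ be a block in which this maximum is attained. Apply Lemma 4.1.4 with $N=N_i$, $\theta=\theta_r=\Theta$, and $\theta_l=1$ for $l\ne r$. Since $Z_i\le U^++z$, (4.3) gives
$$g_i(t-\Theta Z_i)\le Ce^{U^+/2}g_i(s_n).$$
Since $y_r\ge N_i$ and $\frac23s_{r-1}\ge3^{-k}N_i$, we also have
$$Z_i\le k(1+U^+)N_i\le k3^k(1+U^+)\bigl(y_r\wedge\tfrac23s_{r-1}\bigr).$$
Writing $E_\Theta$ for expectation over $\Theta$ alone, we obtain
$$Rg_i(t,Z_i)\le C^k(1+e^U)\Phi_r,\qquad\Phi_r=\frac{(y_r\wedge\frac23s_{r-1})^m}{m!}E_\Theta\, g_i(s_n).$$
For each fixed $r$, the integral of $\Phi_r\mathbf 1\{y_r>A\}$ with respect to $\sigma_1\otimes\dots\otimes\sigma_n$ is exactly
$$\Psi_{r,A}(t)=\mathsf T_{\sigma_1}\cdots\mathsf T_{\sigma_{r-1}}\mathsf R_{\sigma_r,A}\mathsf T_{\sigma_{r+1}}\cdots\mathsf T_{\sigma_n}g_i(t).$$

Apply Lemma 4.1.5 from right to left. We start with case (b) if there is a block of leaders, and with $g_i\le Cw_ig$ otherwise. All other steps use case (a). This gives
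$$\Psi_{r,b}\le C^{k+1}w_i\Bigl(\prod_{j\in J}w_j\Bigr)g .$$
Moreover $\Psi_{r,A}$ is negligible. Indeed, $\mathsf R_{\sigma_r,A}$ produces a negligible family. The operators to its left preserve negligibility, because they use their argument only on $[t/3,t]$ and satisfy $\mathsf T_{\sigma_l}g\le Cg$.

The pair $(U,\Omega')$ is independent of $(Y_j)_{j\in J}$. Summing over $r$ and using Lemma 4.1.3 yields (4.2.1). Furthermore $W_i\le|U|+(k+1)y_r$. So with $A'=A/(2k+2)$,
$$\Gamma_A^{i,J}\le C^k\sum_{r\le n}\Bigl(E[1+e^U;\Omega',|U|>A/2]\,\Psi_{r,b}+E[1+e^U;\Omega']\,\Psi_{r,A'}\Bigr),$$
which is negligible. This proves the claim.

The coefficients in (4.2.1) have sum at most $C\sum_iw_i\prod_j(1+Cw_j)$, which is finite. Almost surely, only finitely many $Y_j$ exceed $b$. Therefore
$$\sum_iE[Rg_i(t,Z_i);\,Z_i>0,\ W_i>A]=\sum_{i,J}\Gamma_A^{i,J}(t)\quad\text{is negligible.}\tag{4.2.2}$$

It remains to bound $\varepsilon(t)$. On the event defining it, either all the $Y_i$ are at most $b$, or $Y_i=N_i>b$ for some $i$. By Lemma 4.1.3 and (4.3), the first case contributes $O(e^{-t})=o(\rho)$. The second case has probability $0$ if $m\ge1$.

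If $m=0$, the second case implies $W_i>t$ and $N_i=t-Z_i$. Since $P\{Y_i\ge x\}\le g_i(x-1)\le Cg_i(x)$ for $x>b$, it contributes at most $C\sum_iE[g_i(t-Z_i);W_i>t]$. The part where $Z_i\le0$ is at most $C\eta(t)\rho(t)$, and the rest is $o(\rho)$ by (4.2.2).

Thus $\Gamma_A$ is negligible, and Lemma 4.1.1 gives (i). ∎

For the corollary, rescale so that the two largest weights are $1$ and $c\le1$. The hypothesis is (iii) for the weights $(1,1,c)$. Then (ii) gives (2.3.2) for the pair $(1,c)$, which is (iii) for the given series. ∎

### 4.3. Proofs of Theorems 2.3.3 and 2.3.4

By Theorem 2.3.1 and Lemma 4.1.2, (2.3.1) holds if and only if $\Gamma_A^{ij}$ is negligible for all distinct principal $i$ and $j$. Note that $Z'\le Y_j\wedge(t/2)$.

**Proof of Theorem 2.3.3.** In case (ii), $\Gamma_A^{ij}\le C\rho\,E[Y_j^m;Y_j>A]$, which is negligible.

In case (i), let $q$ be the minimum of the functions given by (2.1.2) for the leaders with nonvanishing tails. Then $\rho\asymp e^{-q}$, $q'\to0$ and $q(t)/\log t\to\infty$. By Karamata's theorem, after increasing $b$, there is $\beta<1$ such that $0\le q'(s)\le\beta q(s)/s$ almost everywhere on $[b,\infty)$. In particular $q(s)/s$ is nonincreasing there. So for $b\le y\le t/2$,
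$$q(t)-q(t-y)\le\beta\int_{t-y}^t\frac{q(s)}s\,ds\le\beta q(y).$$
It follows that $\Gamma_A^{ij}\le C\rho\,E[Y_j^me^{\beta q(Y_j)};Y_j>A]$. By (4.1), $\overline F_j(y)\le Cy^me^{-q(y)}$. Hence the expectation is at most $C\sum_{n\ge A-1}n^{2m}e^{-(1-\beta)q(n)}$, which tends to $0$ as $A\to\infty$. ∎

**Proof of Theorem 2.3.4.** Write $a_t=1/h(t)$ and $Q=-\log\overline F$. Let $\psi(t)$ be the probability in (i). Since $a'\to0$, we have $a_t=o(t)$, $\overline F(t-a_t)=O(\overline F(t))$ and $\rho(t-a_t)=O(\rho(t))$.

(i) Let $\{i,j\}=\{1,2\}$. If $A<Y_j\le a_t$, then $Rf_i(t,Z')\le CY_j^m\rho(t)$, so this range is negligible. For $y>a_t$,
$$\Pi_i(t,y)\le(y/a_t)^m\Pi_i(t,a_t)\le(y/a_t)^m\overline F(t-a_t)\le Cy^m\rho(t).$$
So by (4.4) and (4.1), when $Y_j>a_t$ the quantities $\overline F_i(t-Z')$ and $Rf_i(t,Z')\mathbf 1\{Y_j<t\}$ differ by at most $CY_j^m\rho(t)$. Hence $\Gamma_A^{ij}$ is negligible if and only if $E[\overline F_i(t-Z');Y_j>a_t]=o(\rho)$. For the two choices of $(i,j)$, these expectations add up to $\psi(t)$.

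(ii) Let $u=X_1\vee X_2$ and $v=X_1\wedge X_2$. On the event defining $\psi$, we have $v>a_t$ and $u+c_2v>t$. Monotonicity of $h$ gives
$$Q(t)\le Q(u)+c_2vh(v)\le Q(u)+c_2Q(v)+C.$$
Ultimately, $Q(X_1)$ has the standard exponential tail. Therefore
$$\psi(t)\le C\overline F(t)E[e^{c_2Q(X_2)};X_2>a_t]\le C\overline F(t)\overline F(a_t)^{1-c_2}.$$
This is $o(a_t^{-m}\overline F(t))$, because $\overline F$ decreases faster than any power.

(iii) Here
$$\psi(t)=2\int_{a_t}^{t/2}\overline F(t-y)\,dF(y)+\overline F(t/2)^2 .$$
The function $y\mapsto h(y)e^{yh(t)-Q(y)}$ is nonincreasing on $[a_t,t]$, and $\overline F(t-y)\ge e^{yh(t)}\overline F(t)$ on $[a_t,t/2]$. So ultimately $\psi\ge\frac23\overline FI$, which shows that (2.3.3) is necessary.

Conversely, put $s=t/2$ and $r=h(s)/h(t)\ge1$. For $a_t\le y\le s$,
$$Q(t)-Q(t-y)\le C+(y-a_t)h(s)=C+yh(s)-r .$$
Moreover $a_s\le a_t$, and $I(s)\ge(s-a_s)h(s)e^{sh(s)}\overline F(s)\ge e^{sh(s)}\overline F(s)$ ultimately. Hence $\psi(t)\le Ce^{-r}\overline F(t)I(s)$, that is,
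$$\frac{\psi(t)}{h(t)^m\overline F(t)}\le Cr^me^{-r}\,\frac{I(s)}{h(s)^m}.$$
Since $r^me^{-r}$ is bounded, (2.3.3) is sufficient. ∎

### 4.4. Proof of Theorem 2.3.5

Write $u\lessapprox v$ for $u\le ve^{o(t^\alpha)}$. Put $(r_1,d_1)=(x,c_2)$, and $(r_i,d_i)=(1-x,1)$ for $i\ge2$. Then $x\ge1/2$ and
$$(x/c_2)^\alpha=\kappa x,\qquad(1-x)^\alpha=\kappa(1-x).\tag{4.4.1}$$
The concave function $z\mapsto(1-z)^\alpha+(z/c_2)^\alpha$ attains its maximum $\kappa$ at $x$.

Take $b$ so large that $Y_i\ge-b$ for all $i$. A completely monotone function is log-convex, so $h$ is ultimately monotone and $h(t)\sim\alpha t^{\alpha-1}$. By Theorem 2.3.3 with $m=0$, the upper tail of $\sum_{i\ge n}Y_i$ is of order $\overline F_n$. By Lemma 4.1.3 applied to the $-Y_l$, its lower tail is exponentially small, and $Ee^{-S_i}$ is bounded in $i$. Since also $S_i\le S+b$, for every $0<\epsilon<1$ we have
$$\sup_iE\exp\bigl((1-\epsilon)|S_i/d_i|^\alpha\bigr)<\infty.\tag{4.4.2}$$

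*Upper bound.* With the stated $\lambda_1$ and $\lambda_2$, we have $m_i=\lfloor\alpha(r_it/d_i)^\alpha\rfloor$. Apply $v\le e^{v-1}$ to $v=(1-\epsilon)|S_i/(r_it)|^\alpha$, raise to the power $m_i/\alpha$, and use (4.4.2). As $\epsilon$ is arbitrary, we get, uniformly in $i$,
$$E|S_i/(r_it)|^{m_i}\lessapprox e^{-\kappa r_it^\alpha}.$$

For large $t$ and $|y|\le r_it$, the function $y\mapsto\overline F_i(t-y)$ is the sum of a power series with nonnegative coefficients. So $|y/(r_it)|^{m_i}\overline F_i(t-r_it)$ bounds the remainder after degree $m_i$ when $|y|\le r_it$. It also bounds the partial sum of degree $m_i$ when $|y|>r_it$. With $B_i=\{S>t,\ |S_i|\le r_it\}$, relations (4.2) and (4.4.1) then give
$$\sum_i\bigl|P(B_i)-\mathsf L_{G\natural F_i,m_i}\overline F_i(t)\bigr|\le\sum_i\overline F_i(t-r_it)\,E|S_i/(r_it)|^{m_i}\lessapprox e^{-\kappa t^\alpha}.$$
Since $Y_i>(1-r_i)t$ on $B_i$, we also have
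$$\sum_{i<j}P(B_i\cap B_j)\le\sum_i\overline F_i\bigl((1-x)t\bigr)\sum_{j\ge2}\overline F_j(xt)\lessapprox e^{-\kappa t^\alpha}.$$
By Bonferroni's inequalities, it remains to prove the same bound for the probability of $B=\{S>t\}\setminus\bigcup_iB_i$.

Fix $\epsilon$, and choose $n\ge2$ so large that $P\{|\sum_{i>n}Y_i|>\epsilon(1-x)t\}\lessapprox e^{-\kappa t^\alpha}$. On the rest of $B$, for large $t$ and $i\le n$, we have $S_i>-r_it$, hence $S_i>r_it$. So the numbers $y_i=Y_i^+/((1-\epsilon)t)$, $i\le n$, satisfy
$$\sum_jy_j\ge1,\qquad\sum_{j\ne i}y_j\ge r_i .$$
These inequalities imply $\sum_j(y_j/c_j)^\alpha\ge\kappa$. Indeed, if $y_i\ge1-r_i$ for some $i$, subadditivity of $y\mapsto y^\alpha$ bounds the sum below by $(1-x)^\alpha+(x/c_2)^\alpha=\kappa$. Otherwise (4.4.1) gives $(y_j/c_j)^\alpha\ge\kappa y_j$ for every $j$.

Thus $\sum_{j\le n}(X_j^+)^\alpha\ge\kappa(1-\epsilon)^\alpha t^\alpha$. Since $Ee^{\theta(X_1^+)^\alpha}$ is finite for all $\theta<1$, Markov's inequality shows that this event has probability $\lessapprox e^{-\kappa(1-\epsilon)^\alpha t^\alpha}$. Letting $\epsilon\to0$ completes the upper bound.

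*Lower bound.* The variables $S-Y_i-Y_j$ form a tight family. So $P\{S_i>y\}\ge\exp(-(1+o(1))(y/d_i)^\alpha)$, uniformly in $i$. Hence $E(S_i^+)^k\ge k^ke^{-O(k^\alpha)}$, whereas $E(S_i^-)^k\le Ck!$. For all large $k$ and all $i$, it follows that $ES_i^k\ge\frac12E(S_i^+)^k$.

Now let $\lambda_1$ and $\lambda_2$ be arbitrary, and let $t$ be such that $k=\lambda_1t^\alpha$ is a large integer. For fixed orders the approximating sum is continuous. The terms added to it at $t$ are positive, and $\overline G$ is nonincreasing. So the error has a jump at $t$ of size at least $ES_1^k\,|\overline F^{(k)}(t)|/k!$.

Choose $z\in(0,1)$ with $\alpha z(1-z)^{\alpha-1}=\lambda_1$, and put $u=(1-z)t$. By Bernstein's theorem, $v\mapsto\overline F(u+v)/\overline F(u)$ is the Laplace transform of a nonnegative random variable $\xi$. For $|\theta|<1$,
$$u^{-\alpha}\log Ee^{-\theta u\xi}\to1-(1+\theta)^\alpha .$$
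Chernoff's bound then gives $u^{1-\alpha}\xi\to\alpha$ in probability, that is, $zt\xi/k\to1$. By Stirling's formula,
$$\frac{(zt)^k}{k!}|\overline F^{(k)}(t)|=\overline F(u)\,E\Bigl[\frac{(zt\xi)^k}{k!}e^{-zt\xi}\Bigr]\ge\overline F(u)e^{-o(k)}.$$
Since $ES_1^k\ge\frac12(zt)^kP\{S_1>zt\}$, the jump is at least
$$\exp\bigl(-\bigl((1-z)^\alpha+(z/c_2)^\alpha+o(1)\bigr)t^\alpha\bigr)\ge e^{-(\kappa+o(1))t^\alpha}.$$
At $t$ or just before it, the absolute error is at least a third of this quantity. This proves the lower bound. ∎

## References

H. Albrecher, C. Hipp, D. Kortschak (2010). Higher-order expansions for compound distributions and ruin probabilities with subexponential claims, *Scand. Actuar. J.*, 2010, 105–135.

S. Asmussen, D.P. Kroese (2006). Improved algorithms for rare event simulation with heavy tails, *Adv. Appl. Probab.*, 38, 545–558.

F. Aurzada (2020). Large deviations for infinite weighted sums of stretched exponential random variables, *J. Math. Anal. Appl.*, 485, 123814.

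Ph. Barbe, W.P. McCormick (2005). Asymptotic expansions for infinite weighted convolutions of light subexponential distributions, arXiv:math/0512141. Published, with "rapidly varying" for "light" in the title, in *Probab. Theory Related Fields*, 141 (2008), 155–180. Statement numbers refer to the preprint.

Ph. Barbe, W.P. McCormick (2009). *Asymptotic Expansions for Infinite Weighted Convolutions of Heavy Tail Distributions and Applications*, Mem. Amer. Math. Soc., 197, no. 922.

Ph. Barbe, W.P. McCormick, C. Zhang (2006). Asymptotic expansions for distributions of compound sums of light subexponential random variables, arXiv:math/0604378.

A. Bassanoni, O. Hamdi (2026). Beyond the big jump: a perturbative approach to stretched-exponential processes, arXiv:2603.01829.

N.H. Bingham, C.M. Goldie, J.L. Teugels (1989). *Regular Variation*, Cambridge University Press.

Y. Chen, K.W. Ng, Q. Tang (2005). Weighted sums of subexponential random variables and their maxima, *Adv. Appl. Probab.*, 37, 510–522.

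V.P. Chistyakov (1964). A theorem on sums of independent positive random variables and its applications to branching random processes, *Theory Probab. Appl.*, 9, 640–648.

R.A. Davis, S.I. Resnick (1988). Extremes of moving averages of random variables from the domain of attraction of the double exponential distribution, *Stoch. Proc. Appl.*, 30, 41–68.

P. Embrechts, C.M. Goldie, N. Veraverbeke (1979). Subexponentiality and infinite divisibility, *Z. Wahrsch. Verw. Geb.*, 49, 335–347.

B. Geng, Y. Liu, S. Wang (2025). Second-order asymptotic analysis of tail probabilities of bidimensional randomly weighted sums, arXiv:2501.11573.

J. Lin (2012). Second order subexponential distributions with finite mean and their applications to subordinated distributions, *J. Theoret. Probab.*, 25, 834–853.

T. Mikosch, G. Samorodnitsky (2000). The supremum of a negative drift random walk with dependent heavy-tailed steps, *Ann. Appl. Probab.*, 10, 1025–1064.

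E.J.G. Pitman (1980). Subexponential distribution functions, *J. Austral. Math. Soc. (A)*, 29, 337–347.
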